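\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\one}{\mathbf{1}}

\title{On the least prime with a negative trace of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every elliptic curve over $\Q$ of conductor $N$ has a negative trace of Frobenius at some prime $p\ll \sqrt N(\log N)^{C}$. This matches the P\'olya--Vinogradov bound for the least quadratic non-residue, and it holds for some Galois conjugate of every newform of weight two. We also prove the exact analogue of Linnik's theorem: only boundedly many newforms of analytic conductor at most $X$ have no negative Hecke eigenvalue at a prime below $X^{\varepsilon}$. Together these give Erd\H{o}s's theorem for elliptic curves: when they are ordered by height, the least prime with negative trace has mean $8.19\dots$. Nothing is assumed about the zeros of modular $L$-functions. We do use the recently announced zero-free half-plane for Dedekind zeta functions.
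\end{abstract}

\maketitle

\section{Introduction and statement of results}

For even $k\geq 2$ and $N\geq 1$, write $H_k^*(N)$ for the set of normalised newforms of weight $k$, level $N$ and trivial character. We expand $f\in H_k^*(N)$ as
\[
f(z)=\sum_{n\geq 1}a_f(n)e^{2\pi i nz},\qquad a_f(n)=\lambda_f(n)n^{(k-1)/2},
\]
and put $Q=k^2N$. Let $n_f$ be the least integer, and $p_f$ the least prime, at which $\lambda_f$ is negative. If $f$ is attached to an elliptic curve $E/\Q$ by the modularity theorem \cite{BCDT}, we write $a_p(E)$ for $a_f(p)$ and $p_E$ for $p_f$. At a good prime, $a_p(E)<0$ means that $E$ has more than $p+1$ points modulo $p$.

Both $n_f$ and $p_f$ are modular versions of the least quadratic non-residue, but much more is known about the first. Following Kohnen and Sengupta \cite{KS}, Iwaniec, Kohnen and Sengupta \cite{IKS}, and Kowalski, Lau, Soundararajan and Wu \cite{KLSW}, Matom\"aki \cite{Mat} proved that $n_f\ll Q^{3/8}$. Lamzouri \cite{Lam} has shown that $n_f$ can be as large as $(\log Q)^{1-o(1)}$. For $p_f$, the bounds we know of in the literature have the shape $(kN)^{c}$ with a large constant $c$; see \cite{LT} and \cite[Section 2]{Vor}.

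This gap is felt even on average. Erd\H{o}s \cite{Erd} found the mean of the least quadratic non-residue, and Voros \cite{Vor} found the means of $n_f$ and $p_f$ over $H_k^*(N)$. The result for $p_f$ assumes the Generalised Riemann Hypothesis for symmetric power $L$-functions, in order to stop a single form from outweighing the whole family. For elliptic curves, which form a much thinner family, the difficulty is greater. Our first theorem removes it.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every elliptic curve $E/\Q$ of conductor $N$ has $a_p(E)<0$ at some prime $p\nmid N$ with
\begin{equation}\label{eq:main}
p\ll \sqrt{N}\,(\log N)^{C}.
\end{equation}
More generally, every $f\in H_2^*(N)$ has a Galois conjugate with a negative Hecke eigenvalue at a prime $p\nmid N$ satisfying \eqref{eq:main}. The implied constant is absolute.
\end{theorem}

Each elliptic curve over $\Q$ has a unique model $E_{A,B}:y^2=x^3+Ax+B$ with $A,B\in\Z$ such that no prime satisfies both $p^4\mid A$ and $p^6\mid B$. Let $\mathcal F(Y)$ be the set of curves with $\max(4|A|^3,27B^2)\leq Y$. Let $\nu_p$ be the Haar measure of the set of $(A,B)\in\Z_p^2$ for which $E_{A,B}$ is an elliptic curve over $\Q_p$ with $a_p<0$.

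\begin{theorem}\label{thm:average}
Let $p_1<p_2<\cdots$ be the primes. For every $0<\kappa<5/3$,
\begin{equation}\label{eq:average}
\lim_{Y\to\infty}\frac{1}{|\mathcal F(Y)|}\sum_{E\in\mathcal F(Y)}p_E^{\kappa}
=\sum_{i\geq 1}p_i^{\kappa}\,\nu_{p_i}\prod_{j<i}(1-\nu_{p_j})<\infty .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:values}
With $H$ the Hurwitz class number, we have
\[
\nu_2=\frac{5}{4092},\qquad \nu_3=\frac{3281}{29524},\qquad
\nu_p=\frac{(p-1)(2p+2-H(4p))}{4p^2(1-p^{-10})}\quad (p\geq 5).
\]
The mean of $p_E$ is therefore $8.19\dots$.
\end{remark}

Two results, valid in every weight, lie behind these theorems. The first says that a form with no negative prime eigenvalue a little beyond $\sqrt Q$ must have very small eigenvalues at the small primes.

\begin{theorem}\label{thm:growth}
Let $f\in H_k^*(N)$, let $X\geq k^2N$, and let $2\leq P\leq X$. Suppose that $\lambda_f(p)\geq 0$ for all $p\nmid N$ with $p\leq 20P\sqrt X(\log X)^2$. Then, with an absolute implied constant,
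\[
\sum_{\substack{p\leq P\\ p\nmid N}}\frac{\lambda_f(p)}{\sqrt p}\ll(\log X)^7 .
\]
\end{theorem}

The second is statistical. Linnik \cite{Lin} proved that only $O_\varepsilon(1)$ primes up to $X$ have least quadratic non-residue above $X^{\varepsilon}$. Large sieve methods treat newforms in much shorter ranges of primes, but leave an exceptional set whose bound grows with the conductor \cite{DK,KLSW,Vor}. In Linnik's range we obtain his conclusion.

\begin{theorem}\label{thm:linnik}
Let $\varepsilon>0$ and $X\geq 1$. Among all newforms $f\in H_k^*(N)$ with $k^2N\leq X$, only $O_\varepsilon(1)$ satisfy $\lambda_f(p)\geq 0$ for all $p\leq X^{\varepsilon}$ with $p\nmid N$.
\end{theorem}

Theorems \ref{thm:main}, \ref{thm:average} and \ref{thm:linnik} depend on the zero-free half-plane for Dedekind zeta functions stated as Theorem \ref{thm:qrh}. We quote that result from recent preprints. Theorem \ref{thm:growth} does not use it.

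We do not prove the analogue of Vinogradov's conjecture, $p_f\ll_\varepsilon Q^{\varepsilon}$. Nor do we prove \eqref{eq:main} for each individual conjugate, or in higher weight. In those cases we cannot exclude the conclusion of Theorem \ref{thm:growth}.

Section \ref{sec:motivation} explains the method. Section \ref{sec:main} deduces Theorems \ref{thm:main} and \ref{thm:average} from Theorems \ref{thm:growth} and \ref{thm:linnik} and two auxiliary statements, which are proved in Section \ref{sec:aux}. Section \ref{sec:growth} proves Theorems \ref{thm:growth} and \ref{thm:linnik}. The Appendix treats abelian varieties.

\section{Motivation}\label{sec:motivation}

Erd\H{o}s's argument needs independence at small primes, a sieve showing that large values are rare, and an individual bound to control the rare cases. The family $\mathcal F(Y)$ has $\asymp Y^{5/6}$ members, with conductors as large as $Y$. So an individual bound $p_E\ll N^{c}$ helps only if $c<5/6$.

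We recall the facts we need. Deligne's bound gives $|\lambda_f(n)|\leq\tau(n)\leq 2\sqrt n$. The $L$-function is
\begin{equation}\label{eq:euler}
\sum_{n\geq1}\frac{\lambda_f(n)}{n^s}=\prod_{p\mid N}\Big(1-\frac{\lambda_f(p)}{p^{s}}\Big)^{-1}\prod_{p\nmid N}\Big(1-\frac{\lambda_f(p)}{p^{s}}+\frac1{p^{2s}}\Big)^{-1},
\end{equation}
where $|\lambda_f(p)|\leq p^{-1/2}$ for $p\mid N$. The Fricke involution gives
\begin{equation}\label{eq:fricke}
f\big(i/(Nv)\big)=\pm N^{k/2}v^kf(iv)\qquad(v>0).
\end{equation}
The $a_f(n)$ are totally real algebraic integers, and the Galois conjugates of $f$ lie in $H_k^*(N)$. For each place of $\overline\Q$ above a prime $\ell$ there is a continuous representation
\begin{equation}\label{eq:galois}
\rho_{f,\ell}:\mathrm{Gal}(\overline\Q/\Q)\to \mathrm{GL}_2(\overline\F_\ell),
\end{equation}
unramified outside $N\ell$, in which $\Frob_p$ has trace $a_f(p)$ and determinant $p^{k-1}$ \cite[Th\'eor\`eme 6.7]{DS}.

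The bounds for $n_f$ exploit the relation $\lambda_f(p^2)=\lambda_f(p)^2-1$. If $n_f>y$, it forces $\lambda_f(p)\geq1$ for the good primes $p\leq\sqrt y$. The hypothesis $p_f>y$ has no such consequence, and it allows all these eigenvalues to be tiny. The usual remedy is $L(s,\Sym^2f)$. For square-free $N$ its conductor is $N^2$, so the convexity bound only controls sums longer than $N$. This is already too long for Theorem \ref{thm:average}.

We instead compare partial sums of $\lambda_f(n)/\sqrt n$ with one another. By \eqref{eq:fricke} they cannot keep growing beyond length $\sqrt Q$. By positivity and multiplicativity they must keep growing, unless $\lambda_f(p)$ is about $p^{-1/2}$ or smaller on average. For an elliptic curve, this means that the \emph{integers} $a_p(E)$ are mostly bounded by a power of $\log N$, and that can be refuted by a congruence.

The use of the Chebotarev theorem to show that traces are rarely small is due to Serre \cite{Ser}; see also \cite{MMS}. We need it for primes far below $N$, which the following result allows.

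\begin{theorem}[Cureton--Thorner \cite{CT}, Liu \cite{Liu}]\label{thm:qrh}
There is an absolute constant $\delta\in(0,1/2]$ such that, for every number field $K$, the function $\zeta_K(s)$ has no zero with $\Re s>1-\delta$.
\end{theorem}

This extends the theorem of OpenAI \cite{OAI} for Dirichlet $L$-functions. The value of $\delta$ affects only our constants. No such half-plane is known for the $L$-function of a non-CM newform of weight $k\geq2$; see \cite{Son}.

\section{Proof of main results}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}

Fix a smooth function $\phi\geq0$, supported in $[1/2,1]$, with integral $1$. For $y\geq3$ and a function $h$ on the primes, put
\[
\langle h\rangle_y=\frac1{\log y}\sum_p h(p)\frac{\log p}{p}\,\phi\Big(\frac{\log p}{\log y}\Big).
\]
For a set of primes $\mathcal P$ we abbreviate $\langle\one_{\mathcal P}\rangle_y$ to $\langle\mathcal P\rangle_y$. Mertens's theorem gives $\langle1\rangle_y=1+O(1/\log y)$. From the definition,
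\begin{equation}\label{eq:basic}
\langle\mathcal P\rangle_y\ll\sum_{p\in\mathcal P,\ p\leq y}\frac1p,\qquad
\langle\{p: p\mid M\}\rangle_y\ll y^{-1/2}\log M .
\end{equation}

Let $D,e\geq1$ be integers. We call a sequence of integers $(t_p)_{p\nmid N}$ a \emph{trace sequence of type $(D,e)$} if, for every prime $\ell$, there is a continuous representation $\mathrm{Gal}(\overline\Q/\Q)\to\mathrm{GL}_D(\overline\F_\ell)$, unramified outside $N\ell$, in which $\Frob_p$ has trace $t_p$ and determinant $p^e$ for all $p\nmid N\ell$. We prove the next proposition in Section \ref{sec:aux}.

\begin{proposition}\label{prop:traces}
Let $(t_p)_{p\nmid N}$ be a trace sequence of type $(D,e)$. There are constants $C_1=C_1(D)$ and $C_2=C_2(D,e)$ with the following properties.
\begin{enumerate}
\item[(i)] If $y\geq(2\log 3N)^{C_1}$, then $\langle\{p\nmid N: t_p\neq0\}\rangle_y\geq 1/(2D^2)$.
\item[(ii)] If $T\geq2$ is an integer and $y\geq(T\log 3N)^{C_2}$, then
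\[
\langle\{p\nmid N: t_p\notin[0,T)\}\rangle_y\geq 1/(4D^2).
\]
\end{enumerate}
\end{proposition}

Let $f\in H_2^*(N)$ have Galois conjugates $f_1,\dots,f_d$. Put $X=\max(4N,X_0)$ and $P=(\log X)^{C_3}$, where the absolute constants $C_3$ and then $X_0$ will be taken large. In particular $3\leq P\leq X$. Suppose that
\begin{equation}\label{eq:suppose}
a_{f_i}(p)\geq0\quad\text{for all $i$ and all }p\leq20P\sqrt X(\log X)^2,\ p\nmid N.
\end{equation}
Theorem \ref{thm:linnik} with $\varepsilon=1/2$ shows that $d\leq d_0$, for an absolute constant $d_0$ independent of $C_3$ and $X_0$. (For an elliptic curve $d=1$, and this step is not needed.)

Summing the representations \eqref{eq:galois}, we see that $t_p=\sum_i a_{f_i}(p)$ is a trace sequence of type $(2d,d)$. In weight two we have $\lambda_{f_i}(p)/\sqrt p=a_{f_i}(p)/p$. So Theorem \ref{thm:growth} gives
\[
\sum_{p\leq P,\ p\nmid N}\frac{t_p}{p}\ll(\log X)^7 .
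\]
Now let $T=\lceil(\log X)^8\rceil$, and choose $C_3$ so that $P\geq(T\log3N)^{C_2(2d,d)}$ for every $d\leq d_0$. The $t_p$ in the last sum are non-negative. Hence Proposition \ref{prop:traces}(ii) with $y=P$, together with \eqref{eq:basic}, gives
\[
\sum_{p\leq P,\ p\nmid N}\frac{t_p}{p}\geq T\sum_{\substack{p\leq P,\ p\nmid N\\ t_p\geq T}}\frac1p\gg(\log X)^8 .
\]
The two bounds are incompatible when $X_0$ is large. So \eqref{eq:suppose} is false, and the theorem holds with $C=C_3+2$. \qed

\subsection{Proof of Theorem \ref{thm:average}}

The small primes are handled by the following lemma, also proved in Section \ref{sec:aux}.

\begin{lemma}\label{lem:local}
We have $|\mathcal F(Y)|\asymp Y^{5/6}$ for large $Y$. For fixed $z$, the proportion of $E\in\mathcal F(Y)$ with $p_E>z$ tends to $\prod_{p\leq z}(1-\nu_p)$. Uniformly for $2\leq z\leq Y^{1/36}$,
\begin{equation}\label{eq:tail}
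|\{E\in\mathcal F(Y):p_E>z\}|\ll Y^{5/6}\pi(z)^{-3}.
\end{equation}
\end{lemma}

Fix $z\geq2$ and split the sum as
\[
\sum_{E\in\mathcal F(Y)}p_E^\kappa=\sum_{p_E\leq z}p_E^\kappa+\sum_{z<p_E\leq Y^{1/36}}p_E^\kappa+\sum_{p_E>Y^{1/36}}p_E^\kappa=\Sigma_1+\Sigma_2+\Sigma_3 .
\]
By the lemma, $\Sigma_1/|\mathcal F(Y)|$ tends to the part of the series \eqref{eq:average} with $p_i\leq z$. The full series converges, because $\nu_p\to1/2$. Applying \eqref{eq:tail} on dyadic intervals gives $\Sigma_2\ll Y^{5/6}/z$.

The conductor of $E\in\mathcal F(Y)$ divides $16(4A^3+27B^2)$, so its newform has $Q\leq128Y$. By Theorem \ref{thm:linnik} with $X=128Y$ and $\varepsilon=1/37$, the curves in $\Sigma_3$ give only $O(1)$ newforms. Each newform corresponds to one isogeny class \cite{Fal}, which contains at most eight curves \cite{Ken}. Theorem \ref{thm:main} now gives
\[
\Sigma_3\ll Y^{\kappa/2}(\log Y)^{C\kappa}=o(Y^{5/6}),
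\]
since $\kappa<5/3$. Letting $Y\to\infty$ and then $z\to\infty$ proves the theorem. \qed

\section{Proof of auxiliary results}\label{sec:aux}

\subsection{Proof of Proposition \ref{prop:traces}}

We start with a form of the explicit formula. The same device connects the least non-residue with zeros near $s=1$; see \cite[Chapter 9]{Mon}.

\begin{lemma}\label{lem:zeros}
Let $L(s)=\sum\lambda_L(n)n^{-s}$ be the $L$-function of a primitive finite-order Hecke character of a number field, or of an everywhere tempered cuspidal automorphic representation of $\mathrm{GL}_2$ or $\mathrm{GL}_3$ over $\Q$. Let $D$ be its degree over $\Q$, $\mathfrak C$ its analytic conductor, and $r\in\{0,1\}$ the order of its pole at $s=1$. Let $0<\theta\leq1/2$ and $1\leq T_0\leq\infty$. If $L(s)\neq0$ for $\Re s>1-\theta$, $|\Im s|\leq T_0$, then
\[
\langle\lambda_L\rangle_y=r+O\Big(\Big(D+\frac{\log\mathfrak C}{\log y}\Big)\big(y^{-\theta/2}+T_0^{-1}\big)\Big).
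\]
\end{lemma}

\begin{proof}
Put $\widehat\phi(w)=\int\phi(t)e^{wt}\,dt$. Integration by parts gives $\widehat\phi(w)\ll e^{\Re w/2}|1-w|^{-3}$ for $\Re w\leq0$. Write $-L'/L(s)=\sum\Lambda_L(n)n^{-s}$, so that $|\Lambda_L(n)|\leq D\Lambda(n)$. For each zero $\rho$, put $w_\rho=(\rho-1)\log y$. Mellin inversion and a contour shift to the left give
\[
\frac1{\log y}\sum_n\frac{\Lambda_L(n)}n\,\phi\Big(\frac{\log n}{\log y}\Big)=r-\sum_\rho\widehat\phi(w_\rho),
\]
where the sum is over all zeros. The higher prime powers contribute $O(Dy^{-1/4})$. The trivial zeros lie in $\Re s\leq0$ and contribute $O(Dy^{-1/2})$.

For the non-trivial zeros, take $s_0=1+1/\log y$. The Hadamard factorisation \cite[Theorem 5.6]{IK} gives
\[
\sum_\rho\frac{\log y}{|1-w_\rho|^2}\leq\sum_\rho\Re\frac1{s_0-\rho}\ll D\log y+\log\mathfrak C .
\]
By hypothesis each zero has $e^{\Re w_\rho/2}\leq y^{-\theta/2}$ or $|1-w_\rho|\geq T_0$. The lemma follows.
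\end{proof}

Next comes the Chebotarev theorem, which we derive by the method of Lagarias and Odlyzko \cite{LO}. See \cite{FSW} for another version under the same zero-free hypothesis.

\begin{lemma}\label{lem:cheb}
Let $K/\Q$ be Galois with group $G$ and unramified outside $M$. Let $\mathcal C\subseteq G$ be stable under conjugation. Then
\[
\langle\{p\nmid M:\Frob_p\in\mathcal C\}\rangle_y=\frac{|\mathcal C|}{|G|}+O\big(|G|^3y^{-\delta/2}\log2M\big).
\]
\end{lemma}

\begin{proof}
Let $g\in G$ generate the cyclic group $J$. The indicator function of the class $[g]$ is
\[
\frac{|[g]|}{|G|}\sum_{\chi\in\widehat J}\overline{\chi(g)}\,\mathrm{Ind}_J^G\chi .
\]
The Artin $L$-function of $\mathrm{Ind}_J^G\chi$ is a Hecke $L$-function of $K^J$, and the product of these over $\chi$ is $\zeta_K$. So by Theorem \ref{thm:qrh} none of them vanishes in $\Re s>1-\delta$. Each has degree at most $|G|$ and conductor at most $|d_K|$, where $\log|d_K|\leq|G|\log(M|G|)$ by \cite[Proposition 6]{Ser}.

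Apply Lemma \ref{lem:zeros} with $\theta=\delta$ and $T_0=\infty$, and remove the primes dividing $M$ by \eqref{eq:basic}. The trivial character gives the main term, and each $\chi$ gives an error $O(|G|^2y^{-\delta/2}\log2M)$. Now sum over $\chi$ and over the classes in $\mathcal C$.
\end{proof}

We can now prove the proposition. To keep it uniform we avoid any open image theorem. We use only that a few values of a trace function determine the rest, as in Faltings's finiteness lemma \cite{Fal}.

Let $\ell>D$ be prime, and let $R$ be the representation modulo $\ell$ attached to $(t_p)$. Its image is finite, so $t=\operatorname{tr}R$ takes values in $\F_\ell$ by Chebotarev's theorem. The set
\[
\mathcal N=\{h: t(gh)=t(g)\text{ for all }g\}
\]
is a normal subgroup of $\mathrm{Gal}(\overline\Q/\Q)$ containing $\ker R$. The quotient $G$ is therefore the Galois group of a number field unramified outside $N\ell$, and $t$ is a class function on $G$.

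Each translate $g\mapsto t(gh)$ is a linear combination of the $D^2$ matrix entries of $R$. So the $\F_\ell$-span of the translates has a basis $g\mapsto t(gh_i)$, $1\leq i\leq m$, with $m\leq D^2$. Define
\[
\iota:G\to\F_\ell^m,\qquad\iota(g)=\big(t(gh_1),\dots,t(gh_m)\big).
\]
The vector $\iota(g)$ determines $t(gh)$, linearly, for every $h$. By the definition of $\mathcal N$, it follows that $\iota$ is injective, and so $|G|\leq\ell^{D^2}$. It also follows that $\iota(g)\neq0$ for all $g$, because $t(gg^{-1})=D\neq0$.

For $\mathcal S\subseteq\F_\ell$, let $\mathcal C=\{g\in G:t(g)\notin\mathcal S\}$. Every $g$ with $\iota(g)\notin\mathcal S^m$ lies in one of the sets $\mathcal Ch_i^{-1}$. Hence
\begin{equation}\label{eq:count}
D^2|\mathcal C|\geq|\{g\in G:\iota(g)\notin\mathcal S^m\}|.
\end{equation}
Lemma \ref{lem:cheb} gives
\begin{equation}\label{eq:chebapp}
\langle\{p\nmid N\ell: t_p\bmod\ell\notin\mathcal S\}\rangle_y=\frac{|\mathcal C|}{|G|}+O\big(\ell^{3D^2}y^{-\delta/2}\log2N\ell\big).
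\end{equation}

For (i), take $D<\ell\leq2D$ and $\mathcal S=\{0\}$. Then \eqref{eq:count} gives $|\mathcal C|\geq|G|/D^2$. The error in \eqref{eq:chebapp} is at most $1/(2D^2)$ once $C_1$ is large.

For (ii), put $n=2(D+e)T^{D^2}$, and take $n<\ell\leq2n$ and $\mathcal S=\{0,1,\dots,T-1\}$. If $h\in\mathcal N$, then $t(h^j)=D$ for all $j$. Since $\ell>D$, Newton's identities show that $\det R(h)=1$. So $\det R$ factors through $G$. Its image is the group of $e$th powers in $\F_\ell^\times$, whence
\[
|G|\geq(\ell-1)/e\geq2T^{D^2}\geq2|\mathcal S|^m .
\]
As $\iota$ is injective, \eqref{eq:count} gives $|\mathcal C|\geq|G|/(2D^2)$. The error in \eqref{eq:chebapp} is at most $1/(4D^2)$ once $C_2$ is large. Every prime counted in \eqref{eq:chebapp} has $t_p\notin[0,T)$, which proves (ii). \qed

\subsection{Proof of Lemma \ref{lem:local} and Remark \ref{rem:values}}

Call $(A,B)\in\Z_p^2$ \emph{reduced} unless $p^4\mid A$ and $p^6\mid B$. Every non-zero pair in $\Z_p^2$ is uniquely $(p^{4j}A,p^{6j}B)$ with $j\geq0$ and $(A,B)$ reduced, and this scaling does not change the curve. So $\nu_p$ is also the proportion of reduced pairs with $a_p<0$.

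Let $\mathcal B$ be the box of integer pairs with $\max(4|A|^3,27B^2)\leq Y$. Away from the null set $4A^3+27B^2=0$, the value $a_p$ is locally constant on $\Z_p^2$. By the Chinese remainder theorem, the conditions of being reduced and of having $a_p\geq0$, imposed at finitely many primes, therefore hold in $\mathcal B$ with the product density. The number of pairs in $\mathcal B$ that are singular, or not reduced at some $p>Z$, is $O(Y^{5/6}Z^{-9}+Y^{1/2})$. Letting $Z\to\infty$ proves the first two claims of the lemma.

For $p\geq5$, let $\Omega_p\subseteq\F_p^2$ be the set of pairs whose projective cubic has more than $p+1$ points. A reduced pair has $a_p<0$ exactly when it lies in $\Omega_p$ modulo $p$. The trace vanishes for $(0,0)$ and, by Deuring's theorem \cite{Deu}, for $(p-1)H(4p)/2$ other pairs. Twisting by a non-residue reverses the sign of the trace. Thus
\[
\omega_p:=\frac{|\Omega_p|}{p^2}=\frac{(p-1)(2p+2-H(4p))}{4p^2},\qquad\nu_p=\frac{\omega_p}{1-p^{-10}} .
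\]
Both tend to $1/2$, since $H(4p)\ll\sqrt p\log p$.

To prove \eqref{eq:tail} we may assume that $z$ is large. Put
\[
F(A,B)=\sum_{5\leq p\leq z}\big(\one_{\Omega_p}(A,B)-\omega_p\big),
\]
and expand $F^6$. Each term is bounded and has period at most $z^6$ in $A$ and $B$. Its mean is zero unless every prime in it occurs at least twice. So for $z\leq Y^{1/36}$,
\[
\sum_{(A,B)\in\mathcal B}F(A,B)^6\ll Y^{5/6}\pi(z)^3+z^{12}Y^{1/2}\ll Y^{5/6}\pi(z)^3 .
\]
If $p_E>z$ then $|F(A,B)|\gg\pi(z)$, and \eqref{eq:tail} follows.

It remains to find $\nu_2$ and $\nu_3$, which are used only for the numerical value. A general Weierstrass equation arises from a unique pair $(A,B)\in\Q_p^2$ by a substitution $(x,y)\mapsto(x+r,y+sx+t)$. The map from $(r,s,t,A,B)$ to the five coefficients has Jacobian $\pm12$. Two integral equations with the same $(A,B)$ differ by an integral substitution. So passing from integral equations to pairs multiplies measure by $|12|_p^{-1}$.

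Modulo $2$, a proportion $5/16$ of the equations have negative trace. Their pairs become reduced after scaling by $(2^4,2^6)$. Modulo $3$, a proportion $1/27$ are supersingular with negative trace, and their pairs are already reduced. A further $1/3$ have negative trace and need scaling by $(3^4,3^6)$. Hence
\[
\nu_2=\frac{4\cdot\frac5{16}\cdot2^{-10}}{1-2^{-10}}=\frac5{4092},\qquad
\nu_3=\frac{3\big(\frac1{27}+\frac13\cdot3^{-10}\big)}{1-3^{-10}}=\frac{3281}{29524}.
\]
This completes the proof. \qed

\section{Proof of the growth bound and statistical results}\label{sec:growth}

\subsection{Proof of Theorem \ref{thm:linnik}}

We use the following log-free density estimate. Let $\mathfrak F_n(R)$ be the set of cuspidal automorphic representations of $\mathrm{GL}_n$ over $\Q$ with finite-order central character and analytic conductor at most $R$. Let $N_\pi(\sigma,T_0)$ count the zeros of $L(s,\pi)$ with $\Re s>\sigma$ and $|\Im s|\leq T_0$.

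\begin{theorem}[Thorner--Zaman {\cite[Theorem 1.2]{TZ}}]\label{thm:TZ}
For $R,T_0\geq1$ and $0\leq\sigma\leq1$,
\[
\sum_{\pi\in\mathfrak F_n(R)}N_\pi(\sigma,T_0)\ll_n(RT_0)^{10^7n^4(1-\sigma)} .
\]
\end{theorem}

We may assume that $\varepsilon\leq1$ and that $X$ is large in terms of $\varepsilon$. Put $y=X^\varepsilon$. All newforms in this subsection have $k^2N\leq X$, and $o(1)$ refers to $X\to\infty$, uniformly in the form. Let $\mathcal E$ be the set of forms to be counted.

Call $f$ \emph{biased} if
\[
\langle2\lambda_f-\lambda_f^2\rangle_y\geq-\tfrac12 .
\]
Since $2x-x^2\geq0$ on $[0,2]$, \eqref{eq:basic} shows that every $f\in\mathcal E$ is biased. Signs are detected by low-degree polynomials in the same way in \cite{KLSW,Vor}.

\medskip
\noindent\emph{Step 1. The biased forms have only $O_\varepsilon(1)$ distinct symmetric squares.}

If $f$ is non-CM, then $\Pi_f:=\Sym^2f$ is cuspidal on $\mathrm{GL}_3$ \cite{GJ}. If $f$ has CM by a field with quadratic character $\chi$, then $\Sym^2f=\chi\boxplus\Pi_f$. Here $\Pi_f$ is induced from the square of the Hecke character defining $f$. It is cuspidal on $\mathrm{GL}_2$ because $k\geq2$, and its central character is $\chi$.

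In both cases $\Pi_f$ is tempered, has analytic conductor $X^{O(1)}$, and determines $\Sym^2f$. In the CM case, Theorem \ref{thm:qrh} and Lemma \ref{lem:zeros} give $\langle\chi\rangle_y=o(1)$. For $p\nmid N$ we have $\lambda_f(p)^2=1+\lambda_{\Sym^2f}(p)$. So a biased form satisfies
\[
2\langle\lambda_f\rangle_y-\langle\lambda_{\Pi_f}\rangle_y\geq\tfrac12+o(1).
\]
Thus $|\langle\lambda_\pi\rangle_y|\geq1/7$, where $\pi$ is either $\Pi_f$ or the representation generated by $f$.

Apply Lemma \ref{lem:zeros} with $T_0=X$ and $\theta=u/\log y$. If $L(s,\pi)$ had no zero in the region described there, we would have $\langle\lambda_\pi\rangle_y\ll\varepsilon^{-1}(e^{-u/2}+X^{-1})$. For a suitable $u=u(\varepsilon)$ this is impossible, so
\[
N_\pi\Big(1-\frac{u}{\varepsilon\log X},\,X\Big)\geq1 .
\]
By Theorem \ref{thm:TZ} there are $O_\varepsilon(1)$ such $\pi$, and the claim follows.

\medskip
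\noindent\emph{Step 2. There is $c=c(\varepsilon)>0$ with $\langle\{p:\lambda_f(p)\neq0\}\rangle_y\geq c$ for every $f$.}

Suppose that this density is at most $1/16$. Then the same is true for every Galois conjugate of $f$. Since $2x-x^2\geq-8$ on $[-2,2]$, all the conjugates are biased.

Let $K=\Q(a_f(p)^2:p\nmid N)$ have degree $d$. Choose conjugates $f_1,\dots,f_d$ of $f$ that induce the $d$ embeddings of $K$. Their symmetric squares are distinct, so $d\ll_\varepsilon1$ by Step 1. The representations $\bigoplus_i\rho_{f_i,\ell}\otimes\rho_{f_i,\ell}$ show that $t_p=\operatorname{Tr}_{K/\Q}(a_f(p)^2)$ is a trace sequence of type $(4d,4d(k-1))$. If $t_p\neq0$ then $\lambda_f(p)\neq0$. Proposition \ref{prop:traces}(i), whose constant depends only on $D$, now shows that the density is at least $1/(32d^2)$.

\medskip
\noindent\emph{Step 3. Fewer than $m=\lceil2/c\rceil$ forms in $\mathcal E$ share a symmetric square.}

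Suppose that distinct forms $f_1,\dots,f_m\in\mathcal E$, of levels $N_1,\dots,N_m$, have the same symmetric square. By \cite[Theorem 4.1.2]{Ram}, forms with trivial character and equal symmetric squares are quadratic twists of one another. So $f_j=f_1\otimes\chi_j$, where the $\chi_j$ are distinct primitive real characters and $\chi_j$ is unramified outside $N_1N_j$.

Put $h=m^{-1}\sum_j\chi_j$. Theorem \ref{thm:qrh}, Lemma \ref{lem:zeros} and \eqref{eq:basic} give $\langle h^2\rangle_y=1/m+o(1)$. Now let $p\leq y$ satisfy $p\nmid N_1\cdots N_m$ and $\lambda_{f_1}(p)\neq0$. All the numbers $\chi_j(p)\lambda_{f_1}(p)$ are positive, as is $\lambda_{f_1}(p)$, so $h(p)=1$. Step 2 therefore gives $c\leq1/m+o(1)$, which is a contradiction.

\medskip
Steps 1 and 3 together give $|\mathcal E|\ll_\varepsilon1$. \qed

\subsection{Proof of Theorem \ref{thm:growth}}\label{sec:growthproof}

Write $\lambda=\lambda_f$, and put
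\[
\mathcal L=\log X,\qquad U=\sqrt X\,\mathcal L,\qquad y=20UP\mathcal L .
\]
Let $b(n)=\lambda(n)$ if $n$ is square-free and coprime to $N$, and let $b(n)=0$ otherwise. By hypothesis $b(n)\geq0$ for $n\leq y$. Hence
\[
S(x)=\sum_{n\leq x}\frac{b(n)}{\sqrt n}
\]
is non-decreasing and at least $1$ for $1\leq x\leq y$. We bound $S(UP)/S(U)$ from below and from above.

\medskip
\noindent\emph{The lower bound.} Expand the product $S(U)\sum_{p\leq P}b(p)/\sqrt p$ as a sum over pairs $(n,p)$. If $p\nmid n$ then $b(n)b(p)=b(np)$, and each integer arises as $np$ in $O(\mathcal L)$ ways. So these pairs contribute $O(\mathcal LS(UP))$. The pairs with $p\mid n$ contribute $O(\mathcal LS(U))$, since $b(p)\leq2$. Therefore
\begin{equation}\label{eq:lower}
S(U)\sum_{p\leq P}\frac{b(p)}{\sqrt p}\ll\mathcal L\,S(UP).
\end{equation}

\medskip
\noindent\emph{The functional equation.} Define
\[
W(t)=\frac{(kt/2)^{k/2}e^{-kt/2}}{\Gamma(k/2)},\qquad V(t)=\int_t^\infty W(u)\,\frac{du}u .
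\]
Then $W(t)\,dt/t$ is a probability measure on $(0,\infty)$. Under it, $t$ has mean $1$, $t^2$ has mean $1+2/k\leq2$, and $e^{t/2}$ has mean $(1-1/k)^{-k/2}\leq2$. The Cauchy--Schwarz and Markov inequalities give
\[
V(1/2)\geq1/8,\qquad V(t)\leq2e^{-t/2}.
\]
Since $|\lambda(n)|\leq2\sqrt n$, it follows that for all $u,Z>0$,
\begin{equation}\label{eq:trunc}
\sum_{n>u}\frac{|\lambda(n)|}{\sqrt n}V\Big(\frac nZ\Big)\ll(1+Z)e^{-u/(2Z)} .
\end{equation}

Next put
\[
\Theta(x)=\sum_n\frac{\lambda(n)}{\sqrt n}W\Big(\frac nx\Big),\qquad
\Phi(Z)=\int_0^Z\Theta(x)\,\frac{dx}x=\sum_n\frac{\lambda(n)}{\sqrt n}V\Big(\frac nZ\Big).
\]
With $v=k/(4\pi x)$ we have $\Theta(x)=(2\pi v)^{k/2}f(iv)/\Gamma(k/2)$. So \eqref{eq:fricke} says that
\begin{equation}\label{eq:symmetry}
|\Theta(x)|=|\Theta(x_0^2/x)|,
\end{equation}
where $x_0=k\sqrt N/(4\pi)$. Consequently, for \emph{every} $Z>0$,
\[
|\Phi(Z)|\leq2\int_0^{x_0}|\Theta(x)|\,\frac{dx}x\leq2\sum_n\frac{|\lambda(n)|}{\sqrt n}V\Big(\frac n{x_0}\Big)\ll\sum_{n\leq U}\frac{|\lambda(n)|}{\sqrt n}.
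\]
The last step uses \eqref{eq:trunc} with $u=U$.

Write each $n\leq U$ as $n_1n_2$, where $n_1$ is the product of the primes $p\nmid N$ that divide $n$ exactly once. Then $|\lambda(n)|=b(n_1)|\lambda(n_2)|$. Summing over $n_1$ and $n_2$ separately gives
\begin{equation}\label{eq:sup}
\sup_{Z>0}|\Phi(Z)|\ll S(U)\prod_{\substack{p\leq U\\ p\mid N}}\Big(1-\frac1p\Big)^{-1}\prod_{\substack{p\leq U\\ p\nmid N}}\Big(1+\sum_{j\geq2}\frac{j+1}{p^{j/2}}\Big)\ll\mathcal L^3S(U).
\end{equation}

\medskip
\noindent\emph{The upper bound.} By \eqref{eq:euler} we have $b=c*\lambda$, where
\[
\sum_m\frac{c(m)}{m^s}=\prod_{p\mid N}\Big(1-\frac{\lambda(p)}{p^s}\Big)\prod_{p\nmid N}\Big(1+\frac{1-\lambda(p)^2}{p^{2s}}+\frac{\lambda(p)}{p^{3s}}\Big).
\]
In particular,
\begin{equation}\label{eq:cnorm}
\sum_{m\leq y}\frac{|c(m)|}{\sqrt m}\leq\prod_{p\leq y}\Big(1+\frac3p+\frac2{p^{3/2}}\Big)\ll\mathcal L^3 .
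\end{equation}
Take $Z=2UP$, so that $y/(2Z)=5\mathcal L$. Since $b(n)\geq0$ for $n\leq y$,
\[
\frac{S(UP)}8\leq\sum_{n\leq y}\frac{b(n)}{\sqrt n}V\Big(\frac nZ\Big)
=\sum_{m\leq y}\frac{c(m)}{\sqrt m}\sum_{n\leq y/m}\frac{\lambda(n)}{\sqrt n}V\Big(\frac{mn}Z\Big).
\]
By \eqref{eq:trunc} the inner sum is $\Phi(Z/m)+O(1)$. So \eqref{eq:sup} and \eqref{eq:cnorm} give
\[
S(UP)\ll\mathcal L^6S(U).
\]
Inserting this in \eqref{eq:lower} and dividing by $S(U)$ proves the theorem. \qed

\appendix

\section{Abelian varieties}

For elliptic curves, the proof of Theorem \ref{thm:main} uses only one functional equation and no Rankin--Selberg $L$-function. The exponent $1/2$ therefore persists in every dimension, whenever that functional equation is known.

\begin{theorem}\label{thm:abelian}
Let $\mathcal A/\Q$ be an abelian variety of dimension $g$ and conductor $N$, with traces of Frobenius $a_p$. Put $x_0=(2\pi)^{-g}\sqrt N$. Suppose that $\Lambda(s)=x_0^s\,\Gamma(s)^gL(\mathcal A,s)$ is entire, is bounded in vertical strips, and satisfies $\Lambda(s)=\pm\Lambda(2-s)$. Then, for every $\varepsilon>0$, we have $a_p<0$ for some $p\nmid N$ with $p\ll_{g,\varepsilon}N^{1/2+\varepsilon}$.
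\end{theorem}

\begin{proof}
Let $X=\max(N,X_0)$, with $X_0$ large in terms of $g$ and $\varepsilon$. Put
\[
P=X^{\varepsilon/3},\qquad U=X^{1/2}P,\qquad y=UP^2=X^{1/2+\varepsilon}.
\]
Suppose that $a_p\geq0$ for all $p\leq y$ with $p\nmid N$. Write $L(\mathcal A,s+1/2)=\sum\lambda(n)n^{-s}$. We repeat Section \ref{sec:growthproof} with two changes.

First, let $W(t)\,dt/t$ be the law of a product of $g$ independent exponential variables of mean $1$. Then $W$ has Mellin transform $\Gamma(1+s)^g$, so Mellin inversion and the functional equation give \eqref{eq:symmetry}. We also have $V(1)\geq e^{-g}$ and $V(t)\leq g\exp(-t^{1/g})$. Hence the left side of \eqref{eq:trunc} is $O_{g,\varepsilon}(1)$ whenever $Z\leq y$ and $u\geq PZ$.

Second, each Euler factor of $\sum\lambda(n)n^{-s}$ has at most $2g$ inverse roots, all of modulus at most $1$. So the factors in the products of \eqref{eq:sup} and \eqref{eq:cnorm} become $1+O_g(1/p)$ for $p\nmid N$, and $1+O_g(p^{-1/2})$ for $p\mid N$. Both products are then at most $X^{o(1)}$.

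Taking $Z=UP$ in the upper bound, we obtain $S(UP)\leq X^{o(1)}S(U)$. Then \eqref{eq:lower} gives
\[
\sum_{p\leq P,\ p\nmid N}\frac{a_p}p\leq X^{o(1)} .
\]
On the other hand, the torsion modules $\mathcal A[\ell]$ show that $(a_p)$ is a trace sequence of type $(2g,g)$. Apply Proposition \ref{prop:traces}(ii) at the scale $P$, with $T=\lfloor X^\eta\rfloor$ for a small $\eta=\eta(g,\varepsilon)>0$. By \eqref{eq:basic}, the same sum is $\gg_gX^\eta$. This is a contradiction when $X_0$ is large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCDT} C. Breuil, B. Conrad, F. Diamond and R. Taylor, \emph{On the modularity of elliptic curves over $\Q$: wild 3-adic exercises}, J. Amer. Math. Soc. 14 (2001), 843--939.

\bibitem{CT} Cureton and Thorner, preprint on a zero-free half-plane for Dedekind zeta functions (2026), as reported in \cite{FSW} and \cite{Son}.

\bibitem{DS} P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids 1}, Ann. Sci. \'Ec. Norm. Sup\'er. 7 (1974), 507--530.

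\bibitem{Deu} M. Deuring, \emph{Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper}, Abh. Math. Sem. Hansischen Univ. 14 (1941), 197--272.

\bibitem{DK} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. 139 (2000), 1--39.

\bibitem{Erd} P. Erd\H{o}s, \emph{Remarks on number theory I}, Mat. Lapok 12 (1961), 10--17.

\bibitem{Fal} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem{FSW} C. Frei, E. Sofos and M. Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ec. Norm. Sup\'er. 11 (1978), 471--542.

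\bibitem{IKS} H. Iwaniec, W. Kohnen and J. Sengupta, \emph{The first negative Hecke eigenvalue}, Int. J. Number Theory 3 (2007), 355--363.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{Ken} M. A. Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}, J. Number Theory 15 (1982), 199--202.

\bibitem{KS} W. Kohnen and J. Sengupta, \emph{On the first sign change of Hecke eigenvalues of newforms}, Math. Z. 254 (2006), 173--184.

\bibitem{KLSW} E. Kowalski, Y.-K. Lau, K. Soundararajan and J. Wu, \emph{On modular signs}, Math. Proc. Cambridge Philos. Soc. 149 (2010), 389--411.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic Number Fields, Academic Press, 1977, 409--464.

\bibitem{Lam} Y. Lamzouri, \emph{An omega result for the least negative Hecke eigenvalue}, arXiv:2602.08985.

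\bibitem{LT} R. J. Lemke Oliver and J. Thorner, \emph{Effective log-free zero density estimates for automorphic $L$-functions and the Sato--Tate conjecture}, Int. Math. Res. Not. (2019), 6988--7036.

\bibitem{Lin} U. V. Linnik, \emph{A remark on the least quadratic non-residue}, C. R. (Doklady) Acad. Sci. URSS 36 (1942), 119--120.

\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{Mat} K. Matom\"aki, \emph{On signs of Fourier coefficients of cusp forms}, Math. Proc. Cambridge Philos. Soc. 152 (2012), 207--222.

\bibitem{Mon} H. L. Montgomery, \emph{Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis}, Amer. Math. Soc., 1994.

\bibitem{MMS} M. R. Murty, V. K. Murty and N. Saradha, \emph{Modular forms and the Chebotarev density theorem}, Amer. J. Math. 110 (1988), 253--281.

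\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$}, preprint (2026), github.com/openai/math.

\bibitem{Ram} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\mathrm{SL}(2)$}, Ann. of Math. 152 (2000), 45--111.

\bibitem{Ser} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem{Son} K. Sono, \emph{Criteria for the quasi-Riemann hypothesis for automorphic $L$-functions}, arXiv:2612.41354.

\bibitem{TZ} J. Thorner and A. Zaman, \emph{An unconditional $\mathrm{GL}_n$ large sieve}, Adv. Math. 378 (2021), 107529.

\bibitem{Vor} J. Voros, \emph{On the average least negative Hecke eigenvalue}, arXiv:2502.11987.

\end{thebibliography}

\end{document}
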